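\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}_p}
\newcommand{\EE}{\mathbb{E}_p}
\newcommand{\K}{\mathbf{K}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A local limit theorem for multiple connections in subcritical Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
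\maketitle

\begin{abstract}
We find the exact asymptotics of the probability that $n$ distant sites belong to one cluster of subcritical Bernoulli percolation on $\Z^d$, $d\ge2$, together with a local limit theorem for the branch points of the connection. The number of sites is arbitrary, and their Steiner tree need be neither unique nor non-degenerate. We also show that the tree-graph inequality is sharp up to a constant factor, uniformly in the positions of the sites.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{Keywords and phrases}: Percolation, local limit theorem, multipoint connectivities, Steiner trees, Ornstein--Zernike theory.}}

\section{Introduction and results}

Below the percolation threshold, the probability that two distant sites are connected is known up to a factor $1+o(1)$. This Ornstein--Zernike formula was proved along the axes in \cite{CCC}, in all directions in \cite{CI}, and for random cluster models in \cite{CIV}. Less is known for several sites. Kovchegov and Sheffield \cite{KS} showed that the exponential rate of decay is the length of a Steiner tree in the norm given by the inverse correlation length, and that the conditioned cluster is close to such a tree. Campanino and Gianfelice \cite{CG} obtained the prefactor, and a Gaussian local limit theorem for the branch point, for three sites whose Steiner tree is a tripod with legs of positive length. We know of no such result for the remaining triples or for four or more sites. (For field-theoretic predictions on three points in the plane see \cite{CDGJM}. For the different problem of multipoint functions at $p_c$ in high dimensions see \cite{BH,CCHS}.)

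In this paper both restrictions of \cite{CG} are removed. Three kinds of behaviour occur, and they may coexist in one tree. A branch point can have Gaussian fluctuations of order $\sqrt N$, where $N$ is the scale of the configuration. It can stay at bounded distance from a given site or from another branch point. Finally, it can move away from it by order $\sqrt N$ along a fixed half-line, with transverse fluctuations of order $N^{1/4}$.

Fix $d\ge2$ and $0<p<p_c(d)$, and let $\PP$ be Bernoulli bond percolation on $\Z^d$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean scalar product and norm, and $[\,\cdot\,]$ for the coordinatewise integer part. Set $G(x):=\PP\{0\leftrightarrow x\}$ and $\nu:=(d-1)/2$. We use the following results of \cite{CI} (see also \cite{CIV}, Theorems A and B). There are a norm $\xi$ on $\R^d$ and a positive function $\Psi$, homogeneous of degree $-\nu$, both analytic on $\R^d\setminus\{0\}$, such that
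\begin{equation}\label{OZ}
G(x)=\Psi(x)e^{-\xi(x)}(1+o(1))\qquad\text{as }|x|\to\infty .
\end{equation}
Moreover, the convex body $\K:=\{t:(t,x)\le\xi(x)\ \text{for all }x\}$ has an analytic boundary with positive Gaussian curvature. Thus $\nabla\xi$ maps the unit sphere bijectively onto $\partial\K$, and the Hessian $H(x)$ of $\xi$ is positive semidefinite with kernel $\R x$.

Fix $n\ge2$. A \emph{topology} is a tree $\tau$ with leaves labelled $1,\dots,n$ whose other vertices have degree three. We keep one representative of each isomorphism class. Topologies have vertices and edges, while the lattice has sites and bonds. An oriented edge $e$ goes from $e^-$ to $e^+$, and $\bar e$ is its reversal. In sums and products each of the $2n-3$ edges is taken once, with a fixed orientation. A \emph{placement} of $\tau$ is a map $z$ from its vertices to $\R^d$, not necessarily injective. Its \emph{terminals} are $z(1),\dots,z(n)$. We put
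\[
z_e:=z(e^+)-z(e^-),\qquad \varphi_\tau(z):=\sum_e\xi(z_e),\qquad G_\tau(z):=\prod_eG(z_e),
\]
the last for lattice placements only. For distinct sites $\X=(X_1,\dots,X_n)$ and a lattice placement $z$ with these terminals, consider two events.
\begin{itemize}
\item $E(\X)$: the sites $X_1,\dots,X_n$ belong to one open cluster.
\item $F_\tau(z)$: there are bond-disjoint self-avoiding open paths $\gamma_e$ from $z(e^-)$ to $z(e^+)$, possibly of length zero, whose union is a tree. We call $(\gamma_e)$ a \emph{witness}.
\end{itemize}
For $n=3$, $F_\tau(z)$ is the event studied in \cite{CG}, that a given site is joined to the terminals by three disjoint paths.

Let $\x=(x_1,\dots,x_n)$ be distinct points of $\R^d$. Let $L(\x)$ be the minimum of $\varphi_\tau(\zeta)$ over all topologies and all placements with terminals $\x$. If $(\tau,\zeta)$ attains it, we call $\tau$ \emph{optimal}, and we call the union $T=T(\tau)$ of the segments $[\zeta(e^-),\zeta(e^+)]$ a \emph{Steiner tree}. By Lemma \ref{geom} below, $\tau$ determines $\zeta$, so there are finitely many Steiner trees. Define
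\[
\lambda_i:=-\sum_u\nabla\xi(u),\qquad \ell_T(\X):=\sum_{i=1}^n(\lambda_i,X_i),\qquad t_e:=\sum_{i\text{ on the side of }e^+}\lambda_i ,
\]
where $u$ runs over the directions in which $T$ leaves $x_i$. The same lemma shows that $\ell_T(\x)=L(\x)$, that $t_e\in\K$, and that $t_e=\nabla\xi(\zeta_e)$ if $\zeta_e\ne0$. We say that $e$ is
\begin{itemize}
\item \emph{extended} if $\zeta_e\neq0$;
\item \emph{marginal} if $\zeta_e=0$ and $t_e\in\partial\K$;
\item \emph{bound} if $t_e$ lies in the interior of $\K$.
\end{itemize}
In the first two cases, $u_e$ denotes the unit vector with $\nabla\xi(u_e)=t_e$. Let $b_\tau$ be the number of bound edges, and set
\[
b_T:=\min\{b_\tau:T(\tau)=T\},\qquad \alpha(b):=\frac{(d-2)(n-1)+1+b}{2}.
\]

We consider sites
\begin{equation}\label{XN}
\X^N=N\x+\sqrt N\,\w+o(\sqrt N),\qquad \w=(w_1,\dots,w_n)\in(\R^d)^n .
\end{equation}
The choice $\X^N=[N\x]$ corresponds to $\w=0$. The local limit theorem is stated in the following coordinates. Deleting the extended edges splits an optimal $\tau$ into components, called \emph{nodes}, each containing at most one leaf. Let $s$ be the number of nodes without a leaf, and choose a root vertex in each of them. Let $\mu$ be the number of marginal edges. The lattice placements $z$ with terminals $\X^N$ are parametrised by $(y,\sigma,\eta,a)$, where
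\[
\begin{array}{ll}
z(v)=N\zeta(v)+\sqrt N\,y_v&\text{for each root }v,\\[2pt]
z_e=\sqrt N\,\sigma_eu_e+N^{1/4}\eta_e,\quad\sigma_e\in\R,\ \eta_e\perp u_e,\quad&\text{for each marginal }e,\\[2pt]
z_e=a_e\in\Z^d&\text{for each bound }e.
\end{array}
\]
Here $(y,\sigma,\eta)$ runs over a grid whose cells have volume $N^{-\beta_\tau}$, with $\beta_\tau:=ds/2+(d+1)\mu/4$. Let $q$ be the placement with $q(i)=w_i$ at the leaves, $q(v)=y_v$ at the roots, $q_e=\sigma_eu_e$ on marginal edges and $q_e=0$ on bound edges. On the domain $\Omega_\tau$ where all $\sigma_e>0$, define
\[
\rho_\tau(y,\sigma,\eta):=\prod_{e\text{ extended}}\Psi(\zeta_e)e^{-\frac12(q_e,H(\zeta_e)q_e)}
\prod_{e\text{ marginal}}\frac{\Psi(u_e)}{\sigma_e^{\nu}}\,e^{-\frac{(\eta_e,H(u_e)\eta_e)}{2\sigma_e}} .
\]
If $s=\mu=0$, then $\Omega_\tau$ is a point of mass one.

\begin{theorem}\label{main}
Let $d\ge2$, $0<p<p_c(d)$ and $n\ge2$. Let $x_1,\dots,x_n$ be any distinct points of $\R^d$, and let $\X^N$ satisfy (\ref{XN}). For each optimal $\tau$ there are numbers $0\le A^*_\tau(a)\le A_\tau(a)\le Ce^{-c|a|}$, independent of $\w$, such that the following holds as $N\to\infty$.
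\begin{enumerate}
\item[(i)] With the sum running over the Steiner trees of $\x$,
\begin{equation}\label{PE}
\PP[E(\X^N)]=(1+o(1))\sum_T\Theta_T(\w)\,N^{-\alpha(b_T)}e^{-\ell_T(\X^N)},
\end{equation}
where
\[
\Theta_T(\w):=\sum_{\tau:\,T(\tau)=T,\ b_\tau=b_T}\ \sum_aA_\tau^*(a)\int_{\Omega_\tau}\rho_\tau
\]
is finite and strictly positive for every $T$.
\item[(ii)] For each optimal $\tau$ and each $a$, uniformly for $(y,\sigma,\eta)$ in compact subsets of $\Omega_\tau$,
\begin{equation}\label{PF}
\PP[F_\tau(z)]=N^{-\alpha(b_\tau)-\beta_\tau}e^{-\ell_{T(\tau)}(\X^N)}\big(A_\tau(a)\rho_\tau(y,\sigma,\eta)+o(1)\big).
\end{equation}
In particular, if the Steiner tree $T$ is unique and $b_\tau=b_T$, then
\begin{equation}\label{LLT}
\PP[F_\tau(z)\mid E(\X^N)]=N^{-\beta_\tau}\left(\frac{A_\tau(a)\rho_\tau(y,\sigma,\eta)}{\Theta_T(\w)}+o(1)\right).
\end{equation}
\item[(iii)] For every $\varepsilon>0$ there are compact sets $\mathcal K_\tau\subset\Omega_\tau\times(\Z^d)^{b_\tau}$ with the following property for large $N$. Given $E(\X^N)$, with probability at least $1-\varepsilon$, every $F_\tau(z)$ that occurs has $\tau$ optimal and $(y,\sigma,\eta,a)\in\mathcal K_\tau$.
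\end{enumerate}
\end{theorem}

For example, $b_T=0$ if all edges are extended, and in the plane the prefactor is then $N^{-1/2}$ for every $n$. At the other extreme, $b_T=n-2$ for collinear points. For three points we obtain a complete classification.

\begin{corollary}\label{three}
Let $n=3$ and $E:=E([N\x])$. Let $F(k)$ be the event that the site $k$ is joined to the sites $[Nx_i]$ by three disjoint open paths, and put $\theta_i:=\sum_{j\ne i}\nabla\xi(x_j-x_i)$. Then $\PP[E]\sim\Theta N^{-\alpha}e^{-L([N\x])}$ with $\Theta>0$, and after relabelling one of the following holds.
\begin{enumerate}
\item[(a)] No $\theta_i$ lies in $\K$. Then $\alpha=d-\frac32$. If $x_0$ minimises $\sum_i\xi(x_i-\cdot)$ and $H_0:=\sum_iH(x_i-x_0)$, there is $\Phi\ge1$ such that, for all $y\in\R^d$,
\[
\PP\big[F([Nx_0+\sqrt Ny])\mid E\big]\sim\Phi\,\frac{\sqrt{\det H_0}}{(2\pi N)^{d/2}}\,e^{-\frac12(y,H_0y)} .
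\]
\item[(b)] $\theta_3=\nabla\xi(u)$ for a unit vector $u$. Then $\alpha=d-\frac32$. The number $\Gamma:=\sum_{j=1,2}(u,H(x_j-x_3)u)$ is positive, and there is $\Phi\ge1$ such that, for all $\sigma>0$ and $\eta\perp u$,
\begin{multline*}
\PP\big[F([Nx_3+\sqrt N\sigma u+N^{1/4}\eta])\mid E\big]\\
\sim\frac{\Phi}{N^{(d+1)/4}}\sqrt{\frac{2\Gamma}{\pi}}\,e^{-\frac{\Gamma\sigma^2}2}\ \frac{\sqrt{\det (H(u)|_{u^\perp})}}{(2\pi\sigma)^{\nu}}\,e^{-\frac{(\eta,H(u)\eta)}{2\sigma}} .
\end{multline*}
\item[(c)] $\theta_3$ lies in the interior of $\K$. Then $\alpha=d-1$. For every $a\in\Z^d$, $\PP[F([Nx_3]+a)\mid E]$ has a limit $\Phi(a)\le Ce^{-c|a|}$, and $\sum_a\Phi(a)\ge1$.
\end{enumerate}
\end{corollary}

Case (a) is the asymptotic formula of \cite{CG}, Theorem 1. Our second theorem involves no scaling, so the distances between the sites may be of entirely different orders. Let $Z(\X):=\sum_\tau\sum_zG_\tau(z)$, where $z$ runs over the lattice placements with terminals $\X$.

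\begin{theorem}\label{tree}
There is $c=c(n,d,p)>0$ such that, for all distinct sites $X_1,\dots,X_n$,
\[
c\,Z(\X)\le\PP[E(\X)]\le Z(\X).
\]
\end{theorem}

The upper bound is the tree-graph inequality of Aizenman and Newman \cite{AN}. The new part is the lower bound.

\begin{remark}
The constants $A_\tau$ and $A^*_\tau$ are obtained as limits. We do not study their regularity in $\x$, whereas \cite{CG} also gives the analyticity of $\Phi$ in case (a). Our proofs use the BK inequality \cite{BK}, so they do not cover random cluster models with cluster weight larger than one.
\end{remark}

\section{Local limit theorem}

As in \cite{CG}, we cut the cluster into small pieces around the branch points and long independent arms. The surcharge function, the renewal equation for bridges and the creation of cut points by local modifications come from the two-point theory \cite{CCC,CI,CIV}. We do not need a renormalization of the cluster, because the BK inequality combined with (\ref{OZ}) already gives bounds of the correct polynomial order.

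Positive constants $c,C$ may change from line to line. We write $\langle x\rangle:=1+|x|$ and $\hat x:=x/|x|$.

\subsection{Preliminary results}

From a finite connected graph containing $n$ terminals one obtains a topology as follows. Take a minimal subtree containing the terminals, suppress its other vertices of degree two, and split vertices by edges of length zero where necessary. Hence every connected network of segments containing $x_1,\dots,x_n$ has $\xi$-length at least $L(\x)$. Applied to an open cluster, the same construction gives $E(\X)=\bigcup_{\tau,z}F_\tau(z)$. Let $\mathcal N$ be the number of pairs $(\tau,z)$ with terminals $\X$ for which $F_\tau(z)$ occurs. It is almost surely finite. With $W_\tau(z):=\EE[\mathcal N^{-1};F_\tau(z)]$ we have
\begin{equation}\label{sumW}
\PP[E(\X)]=\sum_{\tau,z}W_\tau(z),\qquad W_\tau(z)\le\PP[F_\tau(z)]\le G_\tau(z),
\end{equation}
the last step being the BK inequality.

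For $t\in\K$ let $S_t(x):=\xi(x)-(t,x)\ge0$ be the surcharge function. For a unit vector $u$ let $\Delta_u(x):=|x|-(u,x)=\frac12|x|\,|\hat x-u|^2$. By (\ref{OZ}), the curvature of $\partial\K$ and compactness,
\begin{equation}\label{basic}
c\le\langle x\rangle^{\nu}e^{\xi(x)}G(x)\le C,\qquad S_{\nabla\xi(u)}(x)\ge c\,\Delta_u(x),
\end{equation}
uniformly in $x$ and $u$. If $t$ is interior to $\K$, then $S_t(x)\ge c(t)|x|$.

The first part of the next lemma rests on the balancing and collapsing conditions of Lawlor and Morgan \cite{LM} and Swanepoel \cite{S}, whose short derivation we repeat.

\begin{lemma}\label{geom}
Let $(\tau,\zeta)$ attain $L(\x)$, and let $T$ be its Steiner tree.
\begin{enumerate}
\item[(a)] We have $t_{\bar e}=-t_e\in\K$ for all $e$, and $t_e=\nabla\xi(\zeta_e)$ for extended $e$. Every placement $z$ of $\tau$, with arbitrary terminals $\X$, satisfies
\begin{equation}\label{calib}
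\varphi_\tau(z)=\ell_T(\X)+\sum_eS_{t_e}(z_e).
\end{equation}
\item[(b)] Let $\Lambda_e:=\{0\}$ for bound $e$ and $\Lambda_e:=\R u_e$ otherwise. Every placement $q$ satisfies
\begin{equation}\label{rigid}
|q|^2:=\sum_v|q(v)|^2\le C\sum_e\dist(q_e,\Lambda_e)^2+C\sum_{i=1}^n|q(i)|^2 .
\end{equation}
\item[(c)] $\zeta$ is the only minimiser of $\varphi_\tau$ with terminals $\x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tree obtained by contracting the nodes is embedded by $\zeta$. Otherwise we could identify two of its points with the same image, and delete a segment of positive length from the resulting cycle. So the directions in which $T$ leaves $x_i$ correspond bijectively to the extended edges leaving the node of $i$.

(a) The \emph{legs} of a node are the extended edges $e$ leaving it, each carrying the vector $\nabla\xi(\zeta_e)$, and its leaf $i$, if any, carrying $\lambda_i$. These vectors add up to zero. This is the definition of $\lambda_i$ if there is a leaf, and otherwise follows by translating the node. Summing over all nodes gives $\sum_i\lambda_i=0$, hence $t_{\bar e}=-t_e$. Summing over the nodes beyond an extended edge gives $t_e=\nabla\xi(\zeta_e)$. Consequently, for any $e$, the vector $t_e$ is the sum over those legs of the node of $e^-$ that equal $e$ or lie beyond $e$.

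Let $I$ be a set of extended legs of a node. Move their common initial point by $\varepsilon x$, $\varepsilon>0$, and join the new point to the old one. The length changes by
\[
\varepsilon\Big(\xi(x)-\sum_{e\in I}(t_e,x)\Big)+O(\varepsilon^2)\ge0 ,
\]
so $\sum_{e\in I}t_e\in\K$. Taking complements, we see that the sum over any set of legs of a node lies in $\K$. In particular $t_e\in\K$. Finally, orienting all edges away from leaf $1$ gives $\sum_e(t_e,z_e)=\sum_i(\lambda_i,X_i-X_1)=\ell_T(\X)$, which is (\ref{calib}).

(b) Consider the components left when only the bound edges of $\tau$ are kept. Two different edges $e,e'$ leaving one component correspond to disjoint sets of legs, so $t_e+t_{e'}\in\K$. Since $t_e\ne0$ and $t_{e'}$ is the only maximiser of $(\cdot,u_{e'})$ on $\K$,
\begin{equation}\label{obtuse}
(t_e,u_{e'})<0 .
\end{equation}
The right side of (\ref{rigid}) is a quadratic form, so it suffices to show that it vanishes only at $q=0$. If it vanishes, $q$ is constant on each component and zero on those containing a leaf. Suppose $q\neq0$. Among the components where $q\ne0$, choose one adjacent to at most one other such component. At least three edges $e,e',e''$ leave it, and two of them, say $e$ and $e'$, lead to components where $q=0$. Then $u_e$ and $u_{e'}$ are parallel, so $u_{e'}=-u_e$ by (\ref{obtuse}). But (\ref{obtuse}) also gives $(t_{e''},u_e)<0$ and $(t_{e''},u_{e'})<0$, a contradiction.

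(c) By (\ref{calib}), $L(\x)=\ell_T(\x)$, and any minimiser $\zeta'$ has $S_{t_e}(\zeta'_e)=0$ for all $e$. Thus $\zeta'_e\in\Lambda_e$, and (b) applies to $\zeta'-\zeta$.
\end{proof}

Given a placement $z$, let $I_e:=[z(e^-),z(e^+)]$. For $P\in I_e$ and $P'\in I_{e'}$ on different edges, let $d_z(P,P')$ be the Euclidean length of the polygonal line from $P$ to $P'$ that follows the tree. We call $z$ \emph{$(c_1,R)$-separated} if $|P-P'|\ge c_1d_z(P,P')$ whenever $d_z(P,P')\ge R$. A placement that is not separated can be shortened.

\begin{lemma}\label{rewire}
There are $c_*,c,C>0$, depending only on $n,d,p$, with the following property. Let $z$ be a lattice placement of $\tau$ with points $P,P'$ such that $l:=d_z(P,P')\ge1$ and $|P-P'|<c_*l$. Then there is a lattice placement $z'$ of a topology $\tau'$, with the same terminals, such that
\[
\varphi_{\tau'}(z')\le\varphi_\tau(z)-cl+C .
\]
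Moreover, the edges of $\tau$ and $\tau'$ can be matched so that corresponding endpoints of matched segments are within distance $Cl$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_j$, $1\le j\le n-2$, be the vertices met on the way from $P$ to $P'$. Subdivide the edges carrying $P$ and $P'$ by new vertices $v_0$ and $v_{j+1}$, placed at sites nearest to $P$ and $P'$, and add the edge $v_0v_{j+1}$. This increases the $\xi$-length by at most $Cc_*l+C$. It creates a cycle $v_0,\dots,v_{j+1}$ of vertices of degree three, all within distance $l+C$ of $P$.

One of the edges $v_iv_{i+1}$, $0\le i\le j$, has Euclidean length at least $l/n-C$. Delete it and suppress its two endpoints. Suppression does not increase the length, so for small $c_*$ the resulting $(\tau',z')$ satisfies the inequality. The $j+2$ edges hanging from the cycle keep their outer endpoints. Their inner endpoints, and the $j-1$ edges joining these, lie within distance $l+C$ of $P$ both before and after the operation. All other edges are unchanged.
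\end{proof}

For a point $P$ of a segment $I$, let $|P|_I$ be its distance from the nearer end of $I$. For $\epsilon>0$ and $m\geq1$ define the tube
\[
D^\epsilon_m(I):=\big\{x:\ |x-P|\le\epsilon(m+|P|_I)\text{ for some }P\in I\big\}.
\]

\begin{lemma}\label{sums}
(a) For every $c>0$ there is $C$ such that, for all unit vectors $u$ and all $j\ge0$,
\[
\sum_{x\in\Z^d:\ j\le|x|<j+1}\langle x\rangle^{-\nu}e^{-c\Delta_u(x)}\le C .
\]
(b) For every $\epsilon>0$ there are $c,C$ such that, for all $y\in\Z^d\setminus\{0\}$ and $m\ge1$,
\[
\sum_{x,x':\ x+x'\notin D_m^\epsilon([0,y])}G(x)G(y-x)G(x')\le Ce^{-cm}G(y).
\]
\end{lemma}

\begin{proof}
(a) Since $\Delta_u$ is Lipschitz, we may compare the sum with an integral. For $j\ge1$ this gives the bound $Cj^{d-1-\nu}\int_{\mathbb S^{d-1}}e^{-cj|\theta-u|^2/2}d\theta\le Cj^{d-1-2\nu}=C$.

(b) By symmetry, assume $|x|\le|y-x|$. Write $\Delta:=\Delta_{\hat y}(x)$. For $t=\nabla\xi(y)$ we have $\xi(x)+\xi(y-x)-\xi(y)=S_t(x)+S_t(y-x)$. So by (\ref{basic}) the summand is at most $CG(y)e^{-c(\Delta+|x'|)}$.

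Let $l:=\min(|x|,|y|/2)$ and $P:=l\hat y$, so that $|P|_{[0,y]}=l$. Since $(x,\hat y)\le l$, we have $0\le|x|-l\le\Delta$, and therefore
\[
|x+x'-P|\le|x'|+\sqrt{2|x|\Delta}+\Delta,\qquad m+l\ge m+|x|-\Delta .
\]
Hence $x+x'\notin D^\epsilon_m([0,y])$ forces $\Delta+|x'|\ge c(\epsilon)(m+|x|)$. The summand is then at most $CG(y)e^{-c(m+|x|+|x'|)}$.
\end{proof}

The probabilistic part of the proof is contained in the next proposition, which makes no reference to Steiner trees.

\begin{definition}
A sequence $z^N$ of lattice placements of $\tau$, each with distinct terminals, is \emph{regular} if the following conditions hold.
\begin{enumerate}
\item Every edge is either \emph{short}, meaning that $z^N_e=a_e$ does not depend on $N$, or \emph{long}, meaning that $|z_e^N|\to\infty$ and $z^N_e/|z_e^N|$ has a limit $u_e$. At least one edge is long.
\item There are $c_1\in(0,1]$ and $R$ such that every $z^N$ is $(c_1,R)$-separated.
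\end{enumerate}
The \emph{data} of the sequence are $\tau$, $(a_e)_{e\text{ short}}$ and $(u_e)_{e\text{ long}}$.
\end{definition}

\begin{proposition}\label{factor}
Let $z^N$ be a regular sequence.
\begin{enumerate}
\item[(a)] The limits
\[
V:=\lim_N\frac{\PP[F_\tau(z^N)]}{G_\tau(z^N)},\qquad V^*:=\lim_N\frac{W_\tau(z^N)}{G_\tau(z^N)}
\]
exist and depend only on the data.
\item[(b)] For large $N$ there is a regular sequence $z'^N$ of placements of some topology $\tau'$, with the same terminals, for which $V^*>0$. Its long edges correspond bijectively to those of $z^N$. Corresponding edges induce the same partition of the leaves, and their endpoints stay at bounded distance.
\end{enumerate}
\end{proposition}

The proof occupies the next two subsections.

\subsection{Confinement and cut levels}

Fix a regular sequence, and write $z=z^N$ and $F=F_\tau(z)$. Let $\CC$ be the open cluster of $z(1)$, viewed as a graph. The components of $\tau$ left after deleting the long edges are called \emph{junctions}. Relative positions within a junction do not depend on $N$. By regularity, the distance between different junctions tends to infinity.

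We use two integer parameters $r$ and $m$. Throughout, $r$ is large, $m$ is large given $r$, and $N$ is large given $m$. Constants may depend on the sequence, but not on $r,m,N$ unless this is indicated. Put $\delta:=c_1/36$ and $\epsilon:=\delta/(20\sqrt d)$.

For every oriented long edge choose a signed coordinate vector $\mathsf n_e$ with $(u_e,\mathsf n_e)\ge1/\sqrt d$ and $\mathsf n_{\bar e}=-\mathsf n_e$. For large $N$ we have $(\hat z_e,\mathsf n_e)\ge3/(4\sqrt d)$. Define the height $\hgt_e(x):=(x-z(e^-),\mathsf n_e)$, the ray $\mathcal R_e:=z(e^-)+\R_+u_e$, and the sets
\begin{align*}
D_e&:=D_m^{2\delta}(I_e),& D_e^\circ&:=\{x\in D_e:\hgt_e(x)\ge m/2,\ \hgt_{\bar e}(x)\ge m/2\},\\
D'_e&:=D_m^{\epsilon}(I_e),& U_e&:=\{x:\dist(x,\mathcal R_e)\le\delta m,\ \hgt_e(x)\le3m\}.
\end{align*}
The set $U_e-z(e^-)$ has diameter at most $Cm$ and does not depend on $N$. We need four geometric facts.
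\begin{itemize}
\item[(G1)] If $e'\ne e,\bar e$ is long, then $\dist(D_e^\circ,D_{e'})>1$.
\item[(G2)] If $x\in D'_e$ and $\hgt_e(x)\le3m$, then $\dist(x,\mathcal R_e)\le\delta m/2$.
\item[(G3)] $U_e\subset D_e$, and the points of $U_e$ of height at least $m/2$ lie in $D_e^\circ$.
\item[(G4)] If $o\in U_e$ and $o'\in U_{\bar e}$, then $D^\epsilon_m([o,o'])\subset D_e$.
\end{itemize}

For (G1), let $x\in D_e^\circ$ and $x'\in D_{e'}$, with associated points $P\in I_e$ and $P'\in I_{e'}$. From $m/2\le|P|_{I_e}+2\delta(m+|P|_{I_e})$ we get $l:=|P|_{I_e}+|P'|_{I_{e'}}\ge m/4$. As $d_z(P,P')\ge l$, separation gives $|x-x'|\ge c_1l-2\delta(2m+l)\ge c_1l/2>1$.

For (G2), let $P$ be associated with $x$, and let $l:=|P-z(e^-)|$. Then $3m\ge 3l/(4\sqrt d)-\epsilon(m+l)$, so $l\le8\sqrt d\,m$. Thus $|x-P|\le9\delta m/20$, while $\dist(P,\mathcal R_e)\to0$ as $N\to\infty$.

Every point of $U_e$ is within $3\delta m/2$ of $I_e$ for large $N$, which gives (G3). By linear interpolation, each $P\in[o,o']$ is then within $3\delta m/2$ of a point $\tilde P\in I_e$ with $|P|_{[o,o']}\le|\tilde P|_{I_e}+m$. This gives (G4).

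Given a witness, let $\tilde\gamma_e$ be the set of sites joined to $\gamma_e$ by an open path, possibly trivial, that uses no bond of the witness. These sets cover the sites of $\CC$.

\begin{definition}
A witness is \emph{confined} if $\tilde\gamma_e\subset D_e'$ for each long $e$, and $\tilde\gamma_e$ lies within distance $\epsilon m/2$ of $z(e^-)$ for each short $e$. An integer $k\in[m,2m]$ is a \emph{cut level} of a lattice graph, for the oriented long edge $e$, if the graph has exactly one site in $U_e\cap\{\hgt_e=k\}$. Let $F'$ be the event that there is a confined witness. Let $\mathcal G_m$ be the event that $F'$ occurs and $\CC$ has a cut level for every oriented long edge.
\end{definition}

Every junction meets a long edge. Hence on $F'$ all sites of $\CC$ lie in $\bigcup_{e\text{ long}}D'_e$.

\begin{lemma}\label{cut}
The numbers $\varepsilon_m:=\limsup_N\PP[F\setminus\mathcal G_m]/G_\tau(z)$ tend to zero as $m\to\infty$.
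\end{lemma}

\begin{proof}
\emph{Confinement.} Suppose that a witness has $w\in\gamma_e$, and that $w$ is joined to $w'$ without using its bonds. By the BK inequality this has probability at most
\begin{equation}\label{branch}
G_\tau(z)\,\frac{G(w-z(e^-))\,G(z(e^+)-w)\,G(w'-w)}{G(z_e)} .
\end{equation}
Sum over $w$ and over the $w'$ forbidden by confinement, using Lemma \ref{sums}(b) for long edges and the exponential decay of $G$ for short ones. This gives
\begin{equation}\label{conf}
\PP[F\setminus F']\le Ce^{-cm}G_\tau(z).
\end{equation}

\emph{Most levels are thin.} Fix an oriented long edge $e$. For an integer $k\in[m,2m]$, let $Y_k$ be the set of sites of $\CC$ in $U_e$ with height $k-1$, $k$ or $k+1$. Call $k$ \emph{thick} if $Y_k$ has diameter larger than $r$, and \emph{thin} otherwise. For a confined witness, $Y_k$ is disjoint from $\tilde\gamma_{e'}$ for every other edge $e'$. For long $e'$ this follows from (G1) and (G3), and for short $e'$ from the definition of confinement. Thus $Y_k\subset\tilde\gamma_e$.

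A \emph{defect} is a pair $(w,w')$ with $w\in\gamma_e$ such that one of the following holds:
\begin{itemize}
\item $w'$ is joined to $w$ without using bonds of the witness;
\item $w'$ comes after $w$ on $\gamma_e$, and $|(w'-w,\mathsf n_e)|\le|w'-w|/(2\sqrt d)$.
\end{itemize}
Let $\vartheta:=1/(16\sqrt d)$. We claim that if $k$ is thick, there is a defect with $|w'-w|\ge\vartheta r$ and $\dist(w,Y_k)\le|w'-w|$. Take two sites of $Y_k$ at distance $l>r$, and sites of $\gamma_e$ to which they are joined off the witness. If one of the two is at distance at least $\vartheta l$ from its site of $\gamma_e$, we have a defect of the first kind. Otherwise the two sites of $\gamma_e$ are at distance at least $l/2$, and their heights differ by at most $2\vartheta l+2\le4\vartheta l$. They form a defect of the second kind. This proves the claim.

Write $x:=w-z(e^-)$, $x':=w'-w$ and $y:=z_e$. A defect as in the claim accounts for at most $2|x'|+3$ thick levels, and it satisfies $|x|\le Cm+|x'|$. For large $N$ the latter implies that both $\langle y\rangle/\langle y-x\rangle$ and $\langle y\rangle/\langle y-x-x'\rangle$ are at most $C\langle x'\rangle$. The probability that some witness has this defect is bounded by (\ref{branch}) for the first kind. For the second kind it is bounded by
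\[
G_\tau(z)\,G(x)G(x')G(y-x-x')/G(y),
\]
and in that case $\Delta_{\hat y}(x')\ge c|x'|$. By (\ref{basic}), both bounds are at most
\[
CG_\tau(z)\langle x\rangle^{-\nu}e^{-c\Delta_{\hat y}(x)}e^{-c|x'|}.
\]
Summing over $x$ by Lemma \ref{sums}(a), we obtain
\[
\EE[\#\{\text{thick levels}\};F']\le CG_\tau(z)\sum_{|x'|\ge\vartheta r}\langle x'\rangle(m+|x'|)e^{-c|x'|}\le Cme^{-cr}G_\tau(z).
\]
Therefore
\begin{equation}\label{thick}
\PP[F',\text{ more than $m/2$ levels are thick}]\le Ce^{-cr}G_\tau(z).
\end{equation}

\emph{A thin level can be made a cut level.} Let $\mathcal B$ be the event that $F'$ occurs, at least $m/2$ levels are thin, and there is no cut level for $e$. Take a value $A$ of $\CC$ in $\mathcal B$, a confined witness in $A$, and a thin level $k$. Choose $x_*\in\gamma_e$ of height $k$, and let
\[
Q:=\{x\in\Z^d:|\hgt_e(x)-k|\le1,\ \|x-x_*\|_\infty\le r\}.
\]
By (G2), $Q$ and its neighbours lie in $U_e$. Since $Y_k\subset Q$, every bond of $A$ leaving $Q$ starts in the top or bottom layer of $Q$. Remove the sites and bonds of $A$ inside $Q$. Insert instead these two layers with all their bonds, the site $x_*$, and the two bonds joining $x_*$ to the layers. The resulting graph $A'$ is connected, and $\PP[\CC=A']\ge c(r)\PP[\CC=A]$.

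The other paths of the witness avoid $Q$. Rerouting $\gamma_e$ inside $Q$, between its first and last visits to $Q$, therefore gives a witness in $A'$. Moreover $k$ is the only cut level of $A'$ for $e$. So $A'$ determines $k$, $x_*$ and $Q$, and it arises from at most $C(r)$ pairs $(A,k)$. It follows that
\begin{equation}\label{surgery}
\frac m2\,\PP[\mathcal B]\le C(r)\PP[F]\le C(r)G_\tau(z).
\end{equation}
By (\ref{conf}), (\ref{thick}) and (\ref{surgery}), $\varepsilon_m\le Ce^{-cm}+Ce^{-cr}+C(r)/m$. Let $m\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection{Renewal structure of connectivities}

An \emph{animal} is a finite connected subgraph $A$ of the lattice. Let $\pi(A)$ be the probability that $A$ is an open cluster, divided by $(1-p)^{2d}$. Suppose that $A$ and $A'$ have exactly one common site $o$, and that no lattice bond joins $A\setminus\{o\}$ to $A'\setminus\{o\}$. Then the only bonds touching both are the $2d$ bonds at $o$. Each of them contributes one extra factor $1-p$ to the product of the two probabilities, so
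\begin{equation}\label{mult}
\pi(A\cup A')=\pi(A)\pi(A').
\end{equation}

Let $\mathsf n$ be a signed coordinate vector. An \emph{$\mathsf n$-bridge} from $o$ to $o'$, where $(o'-o,\mathsf n)>0$, is an animal containing $o$ and $o'$ whose other sites $x$ satisfy $(o,\mathsf n)<(x,\mathsf n)<(o',\mathsf n)$. It is \emph{irreducible} if no intermediate level contains exactly one site. Let $h(y)$ and $f(y)$ be the total $\pi$-weights of the bridges, and of the irreducible bridges, from $0$ to $y$. Put $h(0):=1$ and $f(0):=0$. By (\ref{mult}),
\begin{equation}\label{ren}
h(y)=\sum_xf(x)h(y-x),\qquad y\ne0 .
\end{equation}
Also $h\le CG$. Bridges attached to a long edge $e$ are always $\mathsf n_e$-bridges.

\begin{definition}
A \emph{piece} at a junction is an animal $J$ with a marked site $o_e\in U_e$ for each long edge $e$ leaving the junction, such that, with $k_e:=\hgt_e(o_e)$:
\begin{enumerate}
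\item $J$ contains $z(v)$ for every vertex $v$ of the junction;
\item every unmarked site of $J$ lies in $U_e\cap\{\hgt_e<k_e\}$ for one of these edges $e$;
\item for each of these edges, $k_e$ is the smallest cut level of $J$ for $e$.
\end{enumerate}
An \emph{assembly} is the union of a family $\mathbf J$ of pieces, one at each junction, and of bridges $B_e\subset D_e$ from $o_e$ to $o_{\bar e}$, one for each long edge.
\end{definition}

For fixed $m$ there are finitely many pieces at each junction. Up to translation they do not depend on $N$, and we identify them for different $N$. There is at least one piece. Indeed, follow each ray $\mathcal R_e$ at bounded distance by a lattice path until it first reaches height $m$, and join the sites $z(v)$ by paths of bounded length.

\begin{lemma}\label{assembly}
\begin{enumerate}
\item[(a)] An assembly determines its pieces and bridges, and its weight is the product of theirs. For $n=2$ this holds even without the constraint $B_e\subset D_e$.
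\item[(b)] On $\mathcal G_m$ the cluster $\CC$ is an assembly.
\item[(c)] Let $z'$ be a placement of $\tau'$ with the same terminals as $z$. If an assembly contains a witness for $(\tau',z')$, then every $z'(v)$ lies in a piece, and each bridge is crossed by exactly one path of the witness. The set of such pairs $(\tau',z')$, with positions recorded relative to the pieces, depends on $\mathbf J$ but not on the bridges or on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Different pieces are far apart. We have $B_e\subset D^\circ_e$, so by (G1) different bridges are at distance larger than one. A site of a piece lies in some $U_{e'}\subset D_{e'}$, and either it is $o_{e'}$ or it has $\hgt_{e'}<k_{e'}$. By (G1), it can be within distance one of $B_e$ only if $e'\in\{e,\bar e\}$. All sites of $B_e\setminus\{o_e\}$ have $\hgt_e>k_e$, and similarly at the other end. So pieces and bridges are in contact only through the marks, and (\ref{mult}) applies as we attach them one at a time along the tree.

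The same observations show that $k_e$ is the smallest cut level of the assembly for $e$. They also show that the inner sites of $B_e$ are the sites of the assembly in $D_e$ with $\hgt_e>k_e$ and $\hgt_{\bar e}>k_{\bar e}$. Thus the decomposition is unique. For $n=2$ the heights alone separate the two pieces from the bridge.

(b) Let $k_e$ be the smallest cut level of $\CC$ for $e$, and let $o_e$ be the corresponding site. Let $M_e$ be the set of sites of $\CC$ in $D'_e$ with $\hgt_e>k_e$ and $\hgt_{\bar e}>k_{\bar e}$. A site of $\CC$ adjacent to $M_e$ lies in $D'_e$ by (G1), and hence in $M_e\cup\{o_e,o_{\bar e}\}$ by (G2). Let $B_e$ be the subgraph of $\CC$ induced on this last set. The path $\gamma_e$ of a confined witness joins $o_e$ to $o_{\bar e}$ inside $B_e$. So $B_e$ is connected, and it is a bridge.

By (G2), each site of $\CC$ outside $\bigcup_eM_e$ is a mark or lies in some $U_e\cap\{\hgt_e<k_e\}$. These sites therefore form one subgraph near each junction. Each such subgraph is connected, because $\CC$ is connected and the bridges link the junctions in the pattern of a tree. By (G1) and the choice of $k_e$, each of them is a piece.

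(c) The union of a witness is a copy of $\tau'$ in which edges are subdivided or contracted. So its leaves are terminals, and every $z'(v)$ is a terminal or has degree at least three in it. Its bonds in $B_e$ form a forest whose only possible leaves are $o_e$ and $o_{\bar e}$. This forest is not empty, since there are terminals on both sides of $B_e$. Hence it is a single path from $o_e$ to $o_{\bar e}$ with no $z'(v)$ in its interior, and it is part of one path of the witness. If the bridges are changed and the pieces translated, we replace it by any self-avoiding path across the new bridge and again obtain a witness.
\end{proof}

Asymptotics for closely related bridge functions are proved in \cite{CI}. We deduce the version needed here from (\ref{OZ}). We use the Choquet--Deny theorem \cite{CD}: if the support of a probability measure on $\Z^d$ generates $\Z^d$ as a group, then its bounded harmonic functions are constant.

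\begin{lemma}\label{bridge}
Let $u$ be a unit vector with $(u,\mathsf n)\ge1/\sqrt d$. There is $\kappa=\kappa(u,\mathsf n)\in(0,\infty)$ such that $h(y_N)/G(y_N)\to\kappa$ whenever $|y_N|\to\infty$ and $\hat y_N\to u$.
\end{lemma}

\begin{proof}
Let $t:=\nabla\xi(u)$. By (\ref{OZ}), $G(y_N-x)/G(y_N)\to e^{(t,x)}$ for every $x$. So every subsequence has a further subsequence along which
\[
\chi(x):=\lim e^{-(t,x)}h(y_N-x)/G(y_N)
\]
exists for all $x\in\Z^d$, and $0\le\chi\le C$.

Apply Lemma \ref{cut} with $n=2$ and terminals $0,y_N-x$. By (G2), the first irreducible part of a bridge belonging to $\mathcal G_m$ ends in $U_e$, which is a bounded set independent of $N$. The other bridges have total weight at most $C(\varepsilon_m+o(1))G(y_N-x)$. We may therefore pass to the limit in (\ref{ren}), and we get
\[
\chi(x)=\sum_{x'}f(x')e^{(t,x')}\chi(x+x').
\]
For $0<\lambda<1$ the sum $\sum_xh(x)e^{\lambda(t,x)}$ is finite, so (\ref{ren}) gives $\sum_xf(x)e^{\lambda(t,x)}<1$. By Fatou's lemma, $\sum_xf(x)e^{(t,x)}\le1$. If this inequality is strict, then $\chi=0$. If not, the Choquet--Deny theorem applies, because $f(\mathsf n)>0$ and $f(2\mathsf n+\mathsf n')>0$ for every coordinate vector $\mathsf n'\perp\mathsf n$. In both cases $\chi$ is a constant $\kappa$.

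Now apply Lemma \ref{assembly} with terminals $0,y_N$. Summing over the two pieces, with marks $o$ and $o'$, we have
\[
\PP[\mathcal G_m]\le(1-p)^{2d}\sum_{J,J'}\pi(J)\pi(J')h(o'-o)\le G(y_N).
\]
The sum is finite, and each $o'-o-y_N$ is independent of $N$. Dividing by $G(y_N)$ and taking the limit gives $1-\varepsilon_m\le\kappa s_m\le1$, where $s_m\in(0,\infty)$ does not depend on the subsequence. Hence $\kappa>0$ and $\kappa=\lim_m1/s_m$, so the whole sequence converges. Interlacing two sequences shows that $\kappa$ depends only on $u$ and $\mathsf n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{factor}]
(a) We treat $W_\tau$. For $\PP[F]$, replace $\mathcal N^{-1}$ by $1$. Let $h_e(o,o')$ be the total weight of the bridges from $o$ to $o'$ contained in $D_e$. By Lemma \ref{assembly}(c), the value of $\mathcal N^{-1}\mathbf 1_F$ on an assembly is a number $\omega(\mathbf J)\in[0,1]$ independent of $N$. By Lemma \ref{assembly}(a), the contribution of assemblies to $W_\tau(z)$ is
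\begin{equation}\label{prod}
(1-p)^{2d}\sum_{\mathbf J}\omega(\mathbf J)\prod_{J\in\mathbf J}\pi(J)\prod_{e\text{ long}}h_e(o_e,o_{\bar e}).
\end{equation}
By (G4), the BK inequality and Lemma \ref{sums}(b),
\[
0\le h(o_{\bar e}-o_e)-h_e(o_e,o_{\bar e})\le Ce^{-cm}G(o_{\bar e}-o_e).
\]
Lemma \ref{bridge} then gives, for large $N$,
\begin{equation}\label{hD}
(1-Ce^{-cm})\,h(o_{\bar e}-o_e)\le h_e(o_e,o_{\bar e})\le h(o_{\bar e}-o_e).
\end{equation}
Since $o_{\bar e}-o_e-z_e$ does not depend on $N$, the ratio $h(o_{\bar e}-o_e)/G(z_e)$ has a positive limit. So if we replace $h_e$ by $h$ in the finite sum (\ref{prod}) and divide by $G_\tau(z)$, the result has a limit $V_m$. By (\ref{hD}) and Lemmas \ref{cut} and \ref{assembly}(b),
\[
(1-Ce^{-cm})V_m\le\liminf_N\frac{W_\tau(z)}{G_\tau(z)}\le\limsup_N\frac{W_\tau(z)}{G_\tau(z)}\le V_m+\varepsilon_m .
\]
The middle terms are at most one, so $V_m$ is bounded. Letting $m\to\infty$ shows that the limit exists. Two regular sequences with the same data can be interlaced into a regular sequence, so the limit depends only on the data.

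(b) Fix a large $m$ and any family $\mathbf J$. Its assemblies contain all terminals. By Lemma \ref{assembly}(c), they all contain a witness for one pair $(\tau',z'^N)$, with positions fixed relative to the pieces, and they all have the same value of $\mathcal N$. By (\ref{hD}) their total probability is at least $c(m)G_\tau(z^N)$. Thus $W_{\tau'}(z'^N)\ge c(m)G_\tau(z^N)$.

The edge of $\tau'$ whose path crosses $B_e$ induces the same partition of the leaves as $e$. Different edges of $\tau$ induce different partitions, so no path crosses two bridges. Hence this edge has its endpoints in the two pieces adjacent to $B_e$. The remaining edges of $\tau'$ have both endpoints in one piece, so they are short. Each point on the segments of $z'^N$ thus corresponds to a point on the segments of $z^N$ at bounded distance, and distances along the two trees differ by a bounded amount. So $z'^N$ is $(c_1/2,R')$-separated for some $R'$, and it is regular. Finally $G_{\tau'}(z'^N)\le C(m)G_\tau(z^N)$ by (\ref{basic}), which gives $V^*>0$.
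\end{proof}

\subsection{Proof of Theorem \ref{main}}

It remains to evaluate the sum in (\ref{sumW}). Proposition \ref{factor} gives the limit of each term, and Lemma \ref{geom} gives a summable bound. Positivity of $\Theta_T$ needs a separate argument, since we have not shown that $A^*_\tau$ is nonzero for every $\tau$.

Fix an optimal $\tau$ with Steiner tree $T$, and write $\ell:=\ell_T(\X^N)=NL(\x)+O(\sqrt N)$. There are $n+s$ nodes, hence $n+s-1$ extended edges. Thus $s+\mu+b_\tau=n-2$, and
\begin{equation}\label{exponents}
\alpha(b_\tau)=\nu(n+s-1)-\frac{ds+\mu}{2},\qquad\alpha(b_\tau)+\beta_\tau=\nu(n+s-1)+\frac{\nu\mu}2 .
\end{equation}

\medskip\noindent\emph{Step 1: local asymptotics.} Let $z^N$ be lattice placements, possibly along a subsequence of $N$, with $a$ fixed and with $(y,\sigma,\eta)$ converging to a point of $\Omega_\tau$. For extended $e$ we have $z^N_e=N\zeta_e+\sqrt Nq_e+o(\sqrt N)$. Taylor's formula and homogeneity give
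\[
S_{t_e}(z_e^N)\to\tfrac12(q_e,H(\zeta_e)q_e)\qquad\text{and}\qquad
S_{t_e}(z_e^N)\to\frac{(\eta_e,H(u_e)\eta_e)}{2\sigma_e}
\]
for extended and marginal edges respectively. By (\ref{OZ}), (\ref{calib}) and (\ref{exponents}),
\begin{equation}\label{limG}
N^{\alpha(b_\tau)+\beta_\tau}e^{\ell}G_\tau(z^N)\to\rho_\tau(y,\sigma,\eta)\,g(a),\qquad g(a):=\prod_{e\text{ bound}}e^{(t_e,a_e)}G(a_e).
\end{equation}
Note that $g(a)\le Ce^{-c|a|}$ and $\varphi_\tau(z^N)\le\ell+C$.

We claim that $z^N$ is regular. The bound edges are short and the others are long with directions $u_e$, so only separation has to be checked. If it fails, Lemma \ref{rewire} applies along a subsequence with $l_N\to\infty$. Along a further subsequence it gives placements $z'^N$ of a fixed $\tau'$ with
\[
\varphi_{\tau'}(z'^N)\le\ell-cl_N+C .
\]
Since $L$ is homogeneous and Lipschitz, the left side is at least $NL(\x)-C\sqrt N$. Hence $l_N=O(\sqrt N)$. Any limit point of $z'^N/N$ therefore has the same segments as $\zeta$, so $\tau'$ is optimal and $T(\tau')=T$. But then (\ref{calib}) gives $\varphi_{\tau'}(z'^N)\ge\ell$, a contradiction.

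The data of $z^N$ depend only on $\x$, $\tau$ and $a$. With $V$ and $V^*$ from Proposition \ref{factor}, set $A_\tau(a):=Vg(a)$ and $A^*_\tau(a):=V^*g(a)$. Then (\ref{limG}) gives (\ref{PF}), and also
\begin{equation}\label{limW}
N^{\alpha(b_\tau)+\beta_\tau}e^\ell\,W_\tau(z)=A_\tau^*(a)\rho_\tau(y,\sigma,\eta)+o(1).
\end{equation}
Both hold uniformly on compact subsets of $\Omega_\tau$, because the convergent sequence of coordinates was arbitrary and $\rho_\tau$ is continuous.

\medskip\noindent\emph{Step 2: summation.} Write an arbitrary lattice placement with terminals $\X^N$ as $z=N\zeta+\sqrt N\tilde q$. Then $\tilde q$ is bounded on the leaves, and $|z_e|\le CN(1+|\tilde q|)$. Since $\Delta_u(x)\ge\dist(x,\R u)^2/(2|x|)$, (\ref{basic}) gives
\[
S_{t_e}(z_e)\ge c\,\frac{\dist(\tilde q_e,\Lambda_e)^2}{1+|\tilde q|}
\]
for extended and marginal edges. The same holds for bound edges, where $S_{t_e}(z_e)\ge c|z_e|$. By (\ref{rigid}),
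\begin{equation}\label{coercive}
\sum_eS_{t_e}(z_e)\ge c|\tilde q|-C .
\end{equation}
For extended $e$ we also have $\langle z_e\rangle^{-1}\le CN^{-1}(1+|\tilde q|)^2$, as one sees by separating the cases $|\tilde q|\le c\sqrt N$ and $|\tilde q|>c\sqrt N$. Now use (\ref{basic}) and (\ref{calib}), and apply (\ref{coercive}) to one half of the total surcharge. We get
\begin{multline}\label{dom}
e^\ell G_\tau(z)\le CN^{-\nu(n+s-1)}\prod_{v\text{ root}}e^{-c|y_v|}\prod_{e\text{ bound}}e^{-c|a_e|}\\
\times\prod_{e\text{ marginal}}\langle z_e\rangle^{-\nu}e^{-c\Delta_{u_e}(z_e)-c|z_e|/\sqrt N}.
\end{multline}
The variables in this product range independently over copies of the lattice. Summation gives at most $CN^{d/2}$ for a root and at most $C$ for a bound edge. By Lemma \ref{sums}(a), it gives at most $C\sqrt N$ for a marginal edge. By (\ref{exponents}), the total is at most $CN^{-\alpha(b_\tau)}$.

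Fix a large $M$, and consider the placements satisfying
\begin{equation}\label{window}
|y_v|\le M,\qquad|a_e|\le M,\qquad M^{-1}\le|z_{e'}|/\sqrt N\le M,\qquad\Delta_{u_{e'}}(z_{e'})\le M
\end{equation}
for all roots $v$, bound edges $e$ and marginal edges $e'$. The same summation shows that, for large $N$, the other placements contribute at most $C(M^{-1}+e^{-cM})N^{-\alpha(b_\tau)}$ to the sum of (\ref{dom}). Under (\ref{window}) and for large $N$, we have $1/(2M)\le\sigma_{e'}\le M$ and $|\eta_{e'}|^2\le2M^2$. So the coordinates stay in a compact set, on which (\ref{limW}) turns the sum of $W_\tau$ into a Riemann sum. Letting $N\to\infty$, and then exhausting $\Omega_\tau\times(\Z^d)^{b_\tau}$ by compact boxes, we obtain
\begin{equation}\label{sumtau}
N^{\alpha(b_\tau)}e^\ell\sum_zW_\tau(z)\to\sum_aA^*_\tau(a)\int_{\Omega_\tau}\rho_\tau .
\end{equation}
The integral is finite by (\ref{limG}) and (\ref{dom}), and it is positive since $\rho_\tau>0$.

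Now let $\tau$ be a topology that is not optimal. For large $N$, all its placements satisfy $\varphi_\tau(z)\ge N(L(\x)+2c)$. Also $\sum_ze^{-\lambda\varphi_\tau(z)}\le C(\lambda)$ for every $\lambda>0$, by summing over the increments $z_e$. Taking $\lambda$ small gives
\begin{equation}\label{nonopt}
\sum_zG_\tau(z)\le Ce^{-N(L(\x)+c)} .
\end{equation}

\medskip\noindent\emph{Step 3: positivity.} Given $T$, choose $\tau$ with $T(\tau)=T$ and $b_\tau=b_T$, and a sequence $z^N$ as in Step 1. Let $(\tau',z'^N)$ be given by Proposition \ref{factor}(b). The limit of $z'^N/N$ has the same segments of positive length as $\zeta$, so $\tau'$ is optimal and $T(\tau')=T$.

The vector $t_e$ depends only on $T$ and on the partition of the leaves induced by $e$. Hence each long edge of $z'^N$ is extended or marginal in $\tau'$, and its limiting direction is the vector $u_e$ defined by $t_e$. The bound edges of $\tau'$ are therefore among its $b_T$ short edges. Since $b_T$ is minimal, all these short edges are bound. So $b_{\tau'}=b_T$, and $z'^N$ has the data used in Step 1 to define $A^*_{\tau'}(a')$, for some $a'$. Thus $A^*_{\tau'}(a')>0$ and $\Theta_T(\w)>0$.

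Formula (\ref{PE}) now follows from (\ref{sumW}), (\ref{sumtau}) and (\ref{nonopt}). Dividing (\ref{PF}) by it gives (\ref{LLT}). Part (iii) follows from a union bound, using $\PP[F_\tau(z)]\le G_\tau(z)$, the estimate outside (\ref{window}), (\ref{nonopt}) and (\ref{PE}).\ \rule{0.5em}{0.5em}

\medskip

\begin{proof}[Proof of Corollary \ref{three}]
There is one topology, hence one Steiner tree. By (\ref{calib}), $L([N\x])\ge\ell_T([N\x])$. Placing each node at a single point, at bounded distance from its position in $N\zeta$, makes the total surcharge $O(1/N)$. So $L([N\x])=\ell_T([N\x])+O(1/N)$, and (\ref{PE}) gives the formula for $\PP[E]$.

The subdifferential of $\sum_j\xi(x_j-\cdot)$ at $x_i$ is $\K-\theta_i$. So the minimiser is $x_i$ exactly when $\theta_i\in\K$. In that case the edge oriented away from leaf $i$ has $t_e=\theta_i$. Cases (a), (b) and (c) therefore have $(s,\mu,b_\tau)=(1,0,0)$, $(0,1,0)$ and $(0,0,1)$ respectively.

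In case (b), $q_e=-\sigma u$ on the two extended edges, oriented towards their leaves. By (\ref{rigid}), $u$ is not parallel to both of them, so $\Gamma>0$. Cases (a) and (b) now follow from (\ref{LLT}) by normalising $\rho_\tau$, with $\Phi=A_\tau/A_\tau^*$. In case (c), (\ref{LLT}) gives $\Phi(a)=A_\tau(a)/\sum_{a'}A^*_\tau(a')$.
\end{proof}

\subsection{Proof of Theorem \ref{tree}}

The upper bound is contained in (\ref{sumW}). In the proof of the lower bound, constants depend only on $n,d,p$.

We first show that separated placements carry at least half of $Z(\X)$. Suppose that $z$ is not $(c_*,R)$-separated, where $R\geq1$. Lemma \ref{rewire} and (\ref{basic}) give $l\ge R$ and $(\tau',z')$ with
\[
G_\tau(z)\le Cl^{C}e^{-cl}G_{\tau'}(z').
\]
Every vertex of $z$ is within distance $Cl$ of a vertex of $z'$. So, given $(\tau',z')$ and $\lceil l\rceil=j$, there are at most $Cj^{dn}$ possibilities for $(\tau,z)$. The placements that are not $(c_*,R)$-separated thus contribute at most $Z(\X)\sum_{j\ge R}Cj^Ce^{-cj}$ to $Z(\X)$. Fix $R$ so that this is at most $Z(\X)/2$.

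Next we claim that there is $M$ with the following property. For every $(c_*,R)$-separated lattice placement $z$ of any $\tau$, with distinct terminals, there is $(\tau',z')$ with the same terminals such that
\[
W_{\tau'}(z')\ge G_\tau(z)/M
\]
and every vertex of $z$ is within distance $M$ of a vertex of $z'$.

Suppose not, and let $z^N$ be a counterexample for $M=N$. Along a subsequence $\tau$ is fixed, and each $z^N_e$ is either constant or tends to infinity with a limiting direction. If all are constant, the $z^N$ are translates of one placement. This contradicts $\PP[E(\X)]>0$ and (\ref{sumW}). Otherwise the subsequence is regular. Every junction meets a long edge, so Proposition \ref{factor}(b) and (\ref{basic}) provide pairs $(\tau',z'^N)$ with both properties for a fixed $M$. This contradiction proves the claim.

Each pair $(\tau',z')$ is associated in this way with at most $CM^{dn}$ pairs $(\tau,z)$. Therefore
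\[
\frac12Z(\X)\le\sum_{(\tau,z)\text{ separated}}G_\tau(z)\le CM^{dn+1}\sum_{\tau',z'}W_{\tau'}(z')=CM^{dn+1}\,\PP[E(\X)],
\]
which is the lower bound.\ \rule{0.5em}{0.5em}

\end{document}
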